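# The range of the six-term invariant for graph C\*-algebras, via positive presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Katsura, Tomforde and West determined which ordered six-term exact sequences arise from graph C\*-algebras with one nontrivial ideal, and from several related classes. We give a short proof of all five of their range theorems, including the position of the unit and the number of vertices. We write down a presentation of the sequence with arbitrary integer coefficients and then adjoin redundant generators. This one step makes the presentation positive, produces the required ideal structure and places the unit.

## 1. Results

Graphs are countable, and $\mathbb N=\{0,1,\dots\}$. A vertex is *regular* if it emits a finite nonzero number of edges, and *singular* otherwise. A *Riesz group* here means a nonzero countable dimension group. A pre-ordered group $G$ is *trivially ordered* if $G^+=G$.

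An *admissible sequence* is an exact sequence of countable abelian groups
$$\mathcal E:\qquad 0\to F_1\to F_2\to F_3\xrightarrow{\ \delta\ }G_1\xrightarrow{\ \epsilon\ }G_2\xrightarrow{\ \gamma\ }G_3\to0$$
in which the $F_i$ are free. We regard it as a cyclic six-term sequence whose map $G_3\to F_1$ is zero.

For an ideal $I$ of a C\*-algebra $\mathcal A$, let $K_{\rm six}(\mathcal A,I)$ be the six-term sequence in $K$-theory. Its groups $F_i$ and $G_i$, for $i=1,2,3$, are the $K_1$-groups and the pre-ordered $K_0$-groups of $I$, $\mathcal A$ and $\mathcal A/I$.

**Theorem A** ([EKTW, Theorems 6.1–6.3]). *On each of the following classes, the range of $K_{\rm six}(C^*(E),I)$ consists exactly of the admissible sequences with the stated properties.*

1. *The ideal $I$ is the largest nontrivial ideal, $I$ is AF, and the quotient is purely infinite. Properties: $F_1=0$, $G_1$ is a Riesz group, and $G_2,G_3$ are trivially ordered.*
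2. *The ideal $I$ is the smallest nontrivial ideal, $I$ is purely infinite, and the quotient is AF. Properties: $F_3=0$, $G_3$ is a Riesz group, $G_1$ is trivially ordered, and $G_2^+=\gamma^{-1}(G_3^+)$.*
3. *The ideal $I$ is the only nontrivial ideal. There are four types, according as the ideal and the quotient are AF ($1$) or purely infinite ($\infty$).*
   - *$[\infty\infty]$: all three $G_i$ are trivially ordered.*
   - *$[1\infty]$: as in (1), with $G_1$ simple.*
   - *$[\infty1]$: as in (2), with $G_3$ simple.*
   - *$[11]$: all $F_i$ vanish, all $G_i$ are Riesz groups, $G_1$ and $G_3$ are simple, $\epsilon(G_1^+)=\epsilon(G_1)\cap G_2^+$, $\gamma(G_2^+)=G_3^+$, and $G_2$ is not the ordered direct sum $G_1\oplus G_3$.*

The last clause of $[11]$ is missing from the explicit conditions in the arXiv version of [EKTW]. It is needed to exclude, for example, the invariant of $\mathbb C\oplus\mathbb C$.

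**Theorem B** ([EKTW, Theorems 6.4, 6.5]). *Let $\mathcal E$ be as in Theorem A(3), and let $g\in G_2$. There is a graph $E$ with finitely many vertices, whose algebra has a unique nontrivial ideal and realizes $\mathcal E$ with $[1]\mapsto g$, if and only if:*

1. *$G_i$ is finitely generated and $\operatorname{rank}F_i\le\operatorname{rank}G_i$ for $i=1,3$;*
2. *each of $G_1,G_3$ that is a Riesz group is $(\mathbb Z,\mathbb N)$;*
3. *$\gamma(g)>0$ if $G_3=(\mathbb Z,\mathbb N)$.*

*The graph can be taken finite and without sinks or sources (the Cuntz–Krieger case) if and only if the type is $[\infty\infty]$ and (1) holds with equalities. In both statements, if $G_1$ and $G_3$ are generated by $d_1$ and $d_3$ elements, then $E$ can be chosen with $d_1+d_3+2$ vertices.*

The statements in [EKTW] also recall that the invariant is complete on the classes in Theorem A, up to stable isomorphism [ET, ERR]. With the unit it is complete up to isomorphism in the Cuntz–Krieger case [ER]. These earlier classification theorems are quoted there, as they are here, and play no role in the proofs below.

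### Previous work

The range for simple graph algebras was found by Drinen [D] and Szymański [S]. The only previous proof of Theorems A and B that I know is the one in [EKTW]. The later range results of [ABK] and [EGKRT] build on its gluing propositions.

That proof constructs one graph for the ideal and another for the quotient, and then finds an integer matrix joining them. Since both graphs are already fixed, separate arguments are needed:

- to make the matrix nonnegative, using left and right *adhesive* graphs (4.5–4.7 and 5.1–5.5);
- to obtain the ideal structure (5.6);
- to place the unit, using a refined realization of the quotient with one row dominating another (3.8 and 4.8).

### What is new

We do not fix a graph for a purely infinite quotient in advance. We encode the extension first. Then we adjoin redundant generators whose defining relations *also involve the vertices of the ideal*. The result, Proposition 2, works over an arbitrary graph for the ideal, and all three arguments listed above become unnecessary. Over the empty graph it also gives the realization theorems for purely infinite simple algebras (3.3, 3.6 and 3.9 in [EKTW]), so these need no separate proof.

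Some ingredients are due to [EKTW]. Auxiliary generators and sign changes appear in their matrix computations for simple algebras. Lemma 1 is essentially their Proposition 4.3, with a shorter proof, and Lemma 4 follows their §5.2. Everything we need from their paper is proved here. Building graphs one strongly connected component at a time is also how Ara and Pardo realize refinement monoids [AP].

## 2. Standard facts

Write $\mathbb Z^X$ for the free abelian group with basis $X$, ordered coordinatewise. For a graph $E$, define
$$D_E:\mathbb Z^{E^0_{\rm reg}}\to\mathbb Z^{E^0},\qquad D_E(v)=\sum_{s(e)=v}r(e)-v .$$
A homomorphism $D=\left(\begin{smallmatrix}A&Y\\0&B\end{smallmatrix}\right)$ has the exact sequence
$$\operatorname{Sn}(D):\quad 0\to\ker A\to\ker D\to\ker B\xrightarrow{[Y]}\operatorname{coker}A\to\operatorname{coker}D\to\operatorname{coker}B\to0$$
given by the snake lemma. It depends only on $D$ and its restriction $A$, since $B$ is the induced map on the quotients.

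A set $H$ of vertices is *hereditary* if no edge leaves it. It is *saturated* if it contains each regular vertex all of whose edges end in $H$. A *breaking vertex* for $H$ is an infinite emitter with a finite nonzero number of edges ending outside $H$. We use $H$ also for the subgraph on this set, and $E\setminus H$ for the subgraph on its complement.

**(F1) Ideals** [BHRS, 3.4–3.8]. The gauge-invariant ideals of $C^*(E)$ are the distinct ideals $I_{H,R}$, where $H$ is hereditary and saturated and $R$ is a set of breaking vertices for $H$. They increase with $R$, and $p_v\in I_{H,R}$ exactly when $v\in H$. The ideal $I_H=I_{H,\emptyset}$ is generated by these $p_v$ and has $C^*(H)$ as a full corner. If $R$ consists of all the breaking vertices, the quotient is $C^*(E\setminus H)$. Under Condition (K), all ideals are gauge-invariant.

Every graph we use to realize an invariant will have the following property:

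> $(*)$ Each vertex on a cycle has at least two loops, and each infinite emitter sends either no edges or infinitely many edges to any given vertex.

This implies Condition (K) and rules out breaking vertices. For such graphs, ideals therefore correspond exactly to hereditary saturated sets.

**(F2) $K$-theory** [CET, §3, Theorem 4.1, Remark 4.2]. We have $K_0(C^*(E))=\operatorname{coker}D_E$, with $[p_v]=[v]$, and $K_1(C^*(E))\cong\ker D_E$. The sequence of any gauge-invariant ideal is admissible. If $H$ is hereditary and saturated without breaking vertices, then
$$D_E=\begin{pmatrix}D_H&Y\\0&D_{E\setminus H}\end{pmatrix},\qquad K_{\rm six}(C^*(E),I_H)\cong\operatorname{Sn}(D_E),$$
compatibly with these identifications of the $K_0$-groups.

**(F3) Dichotomy** [DT, §2]. The algebra $C^*(E)$ is AF exactly when $E$ has no cycles. If $C^*(E)$ is simple and $E$ has a cycle, then $C^*(E)$ is purely infinite and every cycle has an exit. We also use the standard facts that a purely infinite simple C\*-algebra has real rank zero and trivially ordered $K_0$.

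**(F4) AF algebras** [Ef, EHS, D]. A nonzero AF algebra has real rank zero, zero $K_1$, and a Riesz group as $K_0$. Its ideals correspond to the order ideals of $K_0$. Ideals and quotients carry the induced and quotient orders, and extensions of AF algebras are AF. Every Riesz group is $K_0$ of the algebra of a row-finite acyclic graph. By adding tails to sinks, we may assume all vertices are regular.

**(F5) Lifting** [BP, 3.14–3.16]. If $I$ and $\mathcal A/I$ have real rank zero and $K_0(\mathcal A)\to K_0(\mathcal A/I)$ is onto, then projections in matrix algebras over $\mathcal A/I$ lift to projections.

Passing to a full corner preserves ordered $K$-theory, the ideal lattice, and the properties of being AF or purely infinite simple.

## 3. The construction

We first present $\mathcal E$ with no regard for signs.

**Lemma 1.** *Let $\mathcal E$ be admissible, and let*
$$0\to F_1\to P_1\xrightarrow{A}Q_1\xrightarrow{\pi_1}G_1\to0,\qquad 0\to F_3\to P_3\xrightarrow{B}Q_3\xrightarrow{\pi_3}G_3\to0$$
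*be exact, with $P_i,Q_i$ free. Choose $\mu:Q_3\to G_2$ with $\gamma\mu=\pi_3$, and put $\theta(x,y)=\epsilon\pi_1(x)+\mu(y)$.*

*There is a homomorphism $\eta:P_3\to G_1$ such that, for every lift $Y:P_3\to Q_1$ of $\eta$, the map $D=\left(\begin{smallmatrix}A&Y\\0&B\end{smallmatrix}\right)$ satisfies $\operatorname{Sn}(D)\cong\mathcal E$. The isomorphism is the given one at $F_1,F_3,G_1,G_3$, and is induced by $\theta$ at $G_2$.*

*Proof.* Since $\operatorname{im}B$ is free, $P_3=F_3\oplus C$ for some $C$. On $F_3$, let $\eta=\delta$. On $C$, let $\eta$ be a lift of $-\mu B$ through $\epsilon$; this exists because $C$ is free and $\gamma\mu B=0$. Then $\epsilon\eta+\mu B=0$ on both summands, so $\theta D=0$. We obtain a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}\ker B&\to&\operatorname{coker}A&\to&\operatorname{coker}D&\to&\operatorname{coker}B&\to&0\\ \|&&\downarrow\pi_1&&\downarrow\theta&&\downarrow\pi_3\\ F_3&\to&G_1&\to&G_2&\to&G_3&\to&0.\end{array}$$
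By the five lemma, $\theta$ induces an isomorphism. Finally, $\ker D$ and $F_2$ are both extensions with subgroup $F_1$ and free quotient $\ker\delta$. Both split, so they are isomorphic as extensions. ∎

To pass to graphs, note that a regular vertex with one loop, and further edges listed by a vector $\rho\ge0$, imposes the relation $\rho=0$ in $K_0$. So we need nonnegative relators. Adjoining a generator $t$ together with a relator $t+c$ changes no kernel or cokernel. If $c\ge0$, it supplies a nonnegative relator that can be added to all the others.

**Proposition 2.** *Let $H$ be any graph, possibly empty. Let $\mathcal E$ be admissible, with $F_1=\ker D_H$ and $G_1=\operatorname{coker}D_H$. One can add a nonempty set of vertices to $H$, together with edges emitted by them, to obtain a graph $E$ such that:*

- *(a) each new vertex has at least two loops and a path to every vertex, and is either regular or sends infinitely many edges to every vertex;*
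- *(b) $H$ is hereditary and saturated without breaking vertices, and $\operatorname{Sn}(D_E)\cong\mathcal E$ by an isomorphism that is the identity on $F_1$ and $G_1$;*
- *(c) every class in $\operatorname{coker}D_E$ has a nonzero nonnegative representative.*

***Finite version.*** *Suppose that $H^0$ is finite and $\operatorname{rank}F_3\le\operatorname{rank}G_3$. Let $S$ be a finite set and $\mu:\mathbb Z^S\to G_2$ a homomorphism with $\gamma\mu$ onto. Put $X=H^0\sqcup S$, and define $\theta:\mathbb Z^X\to G_2$ as in Lemma 1. Suppose that $g\in G_2$ satisfies*
$$-g=\theta(a)\quad\text{for some }a\ge0\text{ in }\mathbb Z^X.\tag{†}$$
*Then $E$ can be chosen with $[1]\mapsto g$ and with $|S|+1$ new vertices, of which exactly $\operatorname{rank}G_3-\operatorname{rank}F_3$ are singular.*

*Proof.* We prove both versions together.

**Step 1: a presentation.** In the general version, take $S=\{v_1,v_2,\dots\}$ and $X=H^0\sqcup S$. Choose $\mu:\mathbb Z^S\to G_2$ onto and vanishing on infinitely many $v_n$.

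In either version, put $L=\ker\gamma\mu$ and identify the free group $F_3\oplus L$ with $\mathbb Z^W$ for a subset $W\subseteq S$. In the general version its rank is infinite, and we take $W=S$. In the finite version its rank is
$$|S|-(\operatorname{rank}G_3-\operatorname{rank}F_3)\le|S|.$$

Apply Lemma 1 to $A=D_H$ and the projection $B:F_3\oplus L\to L\subseteq\mathbb Z^S$. We get a map $D$ with $\operatorname{Sn}(D)\cong\mathcal E$. Its columns are those of $D_H$, together with one vector $\rho_v\in\mathbb Z^X$ for each $v\in W$.

**Step 2: redundant generators.** In the general version, enumerate $X=\{x_1,x_2,\dots\}$. Adjoin generators $t_1,t_2,\dots$ with relators
$$q_n=t_n+x_n+v_1+v_{n+1}.$$
In the finite version, adjoin a single generator $t_1$ with relator
$$q_1=t_1+a+\sum_{x\in X}x .$$
Let $T$ be the set of adjoined generators, and put $E^0=X\sqcup T$.

The $q_n$ are nonnegative and their supports cover $E^0$. So for each $v\in W$ we can add a finite nonempty sum of $q_n$'s to $\rho_v$, with repetitions allowed, to obtain a vector $\rho_v^+\ge v$. In the general version, include $q_n$ in the sum for $v_n$. Put $\rho^+_{t_n}=q_n$.

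Let each $v\in W\sqcup T$ emit one loop and, in addition, $\rho_v^+(w)$ edges to each $w\in E^0$. Let each $v\in S\setminus W$ emit infinitely many edges to every vertex. This defines $E$, and the new columns of $D_E$ are exactly the $\rho_v^+$.

**Step 3: verification.** Every new vertex has at least two loops, since $\rho_v^+\ge v$ for the regular ones. In the general version there are edges from $v_n$ to $t_n$, and from $t_n$ to each of $v_1,v_{n+1},x_n$. In the finite version every new vertex has an edge to $t_1$, and $t_1$ has an edge to every vertex. This proves (a), and hence also the first half of (b).

Adding sufficiently many $q_n$'s to any vector proves (c).

For the rest of (b), undo the column additions of Step 2, and replace each basis vector $t_n$ of $\mathbb Z^{E^0}$ by $q_n$. These are unitriangular changes of basis that fix the basis vectors belonging to $H$. They turn $D_E$ into $D\oplus\mathrm{id}_{\mathbb Z^T}$. Thus
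$$\operatorname{Sn}(D_E)\cong\operatorname{Sn}(D)\cong\mathcal E,$$
and the class of $x\in\mathbb Z^X$ maps to $\theta(x)$.

In the finite version, the sum of all vertices is $q_1-a$. Hence $[1]\mapsto-\theta(a)=g$. ∎

**Example.** Consider $0\to\mathbb Z\xrightarrow{2}\mathbb Z\to\mathbb Z/2\to0$ with $g=-1$. Let $H$ be a single vertex $u$ with no edges, and take $S=\{v\}$, $\mu(v)=1$ and $a=v$. Then
$$\rho_v=2v-u,\qquad q_1=t_1+u+2v,\qquad \rho_v^+=\rho_v+q_1=4v+t_1.$$
In the order $u,v,t_1$, the adjacency matrix of $E$ has rows $(0,0,0)$, $(0,5,1)$, $(1,2,2)$.

**Corollary 3.** *If $H$ satisfies $(*)$, so does the graph $E$ of Proposition 2. The ideal $I_H$ then contains every proper ideal of $C^*(E)$, and the quotient is purely infinite and simple.*

*Proof.* Property $(*)$ follows from (a). Also by (a), a hereditary set containing a new vertex is all of $E^0$. So (F1) shows that $I_H$ contains every proper ideal. The quotient $C^*(E\setminus H)$ is therefore simple, and it is purely infinite by (F3). ∎

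In particular, take $H=\emptyset$ and the sequence with $F_1=G_1=0$, $F_2=F_3=F$ and $G_2=G_3=G$. For any countable abelian $G$ and countable free abelian $F$, we obtain a strongly connected graph satisfying $(*)$ and (c). Its algebra is purely infinite and simple, with $(K_0,K_1)=(G,F)$. We call it a *basic graph* for $(G,F)$.

## 4. The order on the middle group

A largest or smallest nontrivial ideal is invariant under all automorphisms. It is therefore gauge-invariant, and its sequence is admissible by (F2).

**Lemma 4.** *Let $I$ be a nontrivial ideal of $\mathcal A=C^*(E)$, and put $\mathcal E=K_{\rm six}(\mathcal A,I)$.*

- *(i) If $I$ is the largest nontrivial ideal and $\mathcal A/I$ is purely infinite, then $G_2^+=G_2$.*
- *(ii) If $I$ is the smallest nontrivial ideal, $I$ is purely infinite and $\mathcal A/I$ is AF, then $G_2^+=\gamma^{-1}(G_3^+)$.*

*Proof.* (i) By maximality, $I=I_{H,R}$ with $R$ the set of all breaking vertices. So $\mathcal A/I=C^*(E\setminus H)$. By (F3), $E\setminus H$ contains a cycle $\xi$ with an exit $e$. Base $\xi$ at $v=s(e)$ so that its first edge is not $e$.

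The projection $p=p_v-s_\xi s_\xi^*$ has class zero and dominates $s_es_e^*\notin I$. Since $I$ contains every proper ideal, $p$ is full. Thus any projection $q$ over $\mathcal A$ is equivalent to a subprojection of some $p^{\oplus n}$, which gives
$$-[q]=n[p]-[q]\ge0.$$
Classes of projections generate $G_2$, so $G_2^+=G_2$.

(ii) If $\gamma(x)\ge0$, then (F5) gives $y\ge0$ with $\gamma(y)=\gamma(x)$. Now $x-y\in\epsilon(G_1)=\epsilon(G_1^+)$, so $x\ge0$. The other inclusion holds because $\gamma$ is positive. ∎

## 5. Proof of Theorem A

Outside type $[11]$, necessity follows from (F2)–(F4) and Lemma 4. The four types in (3) are exhaustive by (F1) and (F3). Indeed, a unique nontrivial ideal is of the form $I_H$ with $H$ having no breaking vertices.

Lemma 4 also shows that, in the first three constructions below, the isomorphism on $G_2$ is automatically an order isomorphism.

**Class (1).** By (F4), choose a row-finite acyclic graph $H$ realizing the ordered group $G_1$. Apply Proposition 2 and Corollary 3. If $G_1$ is simple, then $I_H$ is simple and hence is the only nontrivial ideal. This also gives type $[1\infty]$.

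**Type $[\infty\infty]$.** Apply Proposition 2 and Corollary 3 to a basic graph $H$ for $(G_1,F_1)$. Again $I_H$ is simple and contains every proper ideal.

**Class (2).** Let $H$ be a basic graph for $(G_1,F_1)$. By (F4), choose an acyclic graph $\Gamma$, with all vertices regular, realizing the ordered group $G_3$. Apply Lemma 1 to $D_H$ and $D_\Gamma$. By (c), we can choose every column of the lift $Y$ to be nonzero and nonnegative.

Form $E$ from $H\sqcup\Gamma$ by drawing $Y(u,v)$ edges from $v\in\Gamma^0$ to $u\in H^0$. Then $E$ is row-finite and satisfies $(*)$, the set $H$ is hereditary and saturated, and $\operatorname{Sn}(D_E)\cong\mathcal E$. Every vertex has a path to every vertex of $H$, so $I_H$ is the smallest nontrivial ideal. If $G_3$ is simple, the quotient is simple too. This gives type $[\infty1]$.

**Type $[11]$.** Necessity follows from (F4), since an ordered direct sum has at least two nontrivial order ideals.

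Conversely, realize $G_2$ by an AF graph algebra $\mathcal A$. The order ideal $\epsilon(G_1)=\ker\gamma$ corresponds to an ideal $I$ with $K_{\rm six}(\mathcal A,I)\cong\mathcal E$. Both $I$ and $\mathcal A/I$ are simple. Any other nontrivial ideal $J$ would therefore satisfy $I\cap J=0$ and $I+J=\mathcal A$. This would make $G_2$ the ordered direct sum $G_1\oplus G_3$, which is excluded. So $I$ is the only nontrivial ideal, and $\epsilon(G_1)$ is the only nontrivial order ideal. ∎

## 6. Proof of Theorem B

### Necessity

The unique nontrivial ideal is $I_H$, where $H$ has no breaking vertices. The graphs $H$ and $E\setminus H$ have finitely many vertices. By (F2), their $K$-groups are finitely generated, and for each of them $\operatorname{rank}K_0-\operatorname{rank}K_1$ is the number of singular vertices. This gives (1).

If either graph is acyclic, it has a sink. Its simple algebra then has a full corner $\mathbb C$, so its $K_0$-group is $(\mathbb Z,\mathbb N)$ and the class of its unit is strictly positive. This gives (2) and (3).

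If $E$ is finite without sinks, then neither $H$ nor $E\setminus H$ has singular vertices. So the ranks agree and both graphs contain cycles, which forces type $[\infty\infty]$.

### Sufficiency

We first observe that (†) can often be arranged without enlarging $S$. Suppose every element of $G_1$ has a nonnegative representative in $\mathbb Z^{H^0}$, as holds when $H$ is empty or basic. Given $\mu$ with $\gamma\mu$ onto, write
$$-g=\epsilon(h)+\sum_{v\in S}a_v\mu(v).$$
Replace $\mu(v)$ by $-\mu(v)$ whenever $a_v<0$. Then (†) holds.

Taking $H=\emptyset$ in the finite version of Proposition 2 now gives the following.

> If $G$ is generated by $d$ elements and $F$ is free with $\operatorname{rank}F\le\operatorname{rank}G$, there is a basic graph for $(G,F)$ with any prescribed unit class. It has $d+1$ vertices, of which $\operatorname{rank}G-\operatorname{rank}F$ are singular.

**Type $[\infty\infty]$.** Take such a graph $H$ for $(G_1,F_1)$, with $d_1+1$ vertices. Let $\mu$ send a set $S$ of size $d_3$ to lifts of generators of $G_3$, with signs chosen as above. The finite version of Proposition 2 gives a graph with $d_1+d_3+2$ vertices. Its ideals and order are as required, by Corollary 3 and Lemma 4.

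If the ranks agree, all vertices are regular and have loops. The graph is then finite, without sinks or sources.

**Type $[1\infty]$.** Let $H$ be one vertex with no edges, and take $|S|=d_3+d_1$, noting that $d_1\ge1$. Let $\mu$ send $d_3$ elements to lifts of generators of $G_3$, and the others to $-g$. Then (†) holds. Apply the finite version of Proposition 2, followed by Corollary 3 and Lemma 4. The graph has $|S|+2$ vertices.

**Types $[\infty1]$ and $[11]$.** Call a graph a *star of size $n$* if it consists of a sink and $n-1$ edges into it, emitted by sources. Its algebra is $M_n(\mathbb C)$, the sink has class $1$, and the unit has class $n$. Such a star can have any number of vertices from $\min(2,n)$ to $n$.

Put $b=\gamma(g)>0$. Let $\Gamma$ be a star of size $b$ with at most two vertices and with sink $w$. Since $d_3\ge1$,
$$k:=d_1+d_3+2-|\Gamma^0|\ge d_1+1.$$
Choose $e\in G_2$ with $\gamma(e)=1$. As $F_3=0$, the map $\epsilon$ is injective and $G_2=\epsilon(G_1)\oplus\mathbb Ze$. Write $g=\epsilon(h)+be$.

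Choose a graph $H$ with $k$ vertices and unit class $h$ as follows.

- In type $[\infty1]$, take a basic graph for $(G_1,F_1)$.
- In type $[11]$, first subtract a large multiple of $\epsilon(1)$ from $e$, so that $h\ge k$. Then take a star of size $h$.

Form $E$ from $H\sqcup\Gamma$ by drawing infinitely many edges from $w$ to each vertex of $H$. Then $E$ satisfies $(*)$, and $H$ is hereditary and saturated. A hereditary saturated set meeting $\Gamma$ contains $w$, and hence everything. Since $C^*(H)$ is simple, $I_H$ is the only nontrivial ideal.

The vertex $w$ is still singular, so $D_E=D_H\oplus D_\Gamma$. Sending $[w]$ to $e$ identifies $\operatorname{Sn}(D_E)$ with $\mathcal E$ and sends $[1]$ to $\epsilon(h)+be=g$.

It remains to check the order on $G_2$. In type $[\infty1]$ this is Lemma 4(ii). In type $[11]$ it suffices to show that any sequence of that type with $G_1=G_3=(\mathbb Z,\mathbb N)$ has
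$$G_2^+=\epsilon(\mathbb N)\cup\{x:\gamma(x)>0\},$$
since this then applies both to $\mathcal E$ and to $K_{\rm six}(C^*(E),I_H)$.

The set $G_2^+\cap\gamma^{-1}(1)$ is nonempty and closed under adding $\epsilon(1)$. If it were not all of $\gamma^{-1}(1)$, it would have a least element $f$. In any decomposition of $f$ into two positive elements, one lies in this set and the other in $\epsilon(\mathbb N)$, so the latter is zero. By Riesz decomposition, $\mathbb Zf$ would then be a second nontrivial order ideal. This is impossible by the end of §5. Hence every element of $\gamma^{-1}(1)$ is positive, and the formula follows. ∎
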